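# The Stringer bound is conservative for every sample size at all confidence levels of at least 71.54%

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Stringer bound (1963) is the standard upper confidence bound for the mean error in a financial audit. Whether it has its nominal coverage in finite samples is a long-standing open problem. We prove that it does, for every sample size and every distribution, at every confidence level of at least $0.71533\ldots$. This includes the 90%, 95% and 99% levels. The main step is a new quantile inequality for linear combinations of uniform order statistics, which we treat as ratios of Gaussian quadratic forms. It shows that the Stringer bound is never smaller than Gaffke's bound, whose validity was recently proved by Vlassis and Thomas. Our threshold is sharp for this comparison.

## 1. Introduction

Fix $n\ge1$ and $0<\alpha<1$. Let $U_1\le\dots\le U_n$ be the order statistics of $n$ independent uniform variables on $[0,1]$. Define $q_j$ by
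$$P(U_j>q_j)=\alpha\quad(1\le j\le n),\qquad q_{n+1}=1 .$$
Thus $q_{j+1}$ is the Clopper–Pearson upper limit after $j$ successes in $n$ trials.

Order a sample from $[0,1]$ as $x_{(1)}\ge\dots\ge x_{(n)}$, and put $x_{(0)}=1$, $x_{(n+1)}=0$. The *Stringer bound* [13] is
$$S=q_1+\sum_{j=1}^n(q_{j+1}-q_j)\,x_{(j)}=\sum_{j=1}^{n+1}q_j\,(x_{(j-1)}-x_{(j)}).\tag{1}$$
The problem is whether $P(S\ge\mu)\ge1-\alpha$ for every i.i.d. sample from $[0,1]$ with mean $\mu$.

### Previous results

Bickel [2] proved partial finite-sample results, including validity for two-point laws, and gave an asymptotic expansion. Pap and van Zuijlen [10, 11] treated uniform observations. They also showed that the bound is asymptotically conservative for $\alpha\le1/2$ and can fail for $\alpha>1/2$; see also [4]. Phan, Thomas and Learned-Miller [12, §1.2] record that its coverage for $\alpha<1/2$ is unknown. I know of no level $\alpha$ for which coverage had been proved for all $n$ and all laws.

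A different bound, due to Gaffke [5] and studied in [8, 9], was proved valid in 2026. Throughout, $D=(D_1,\dots,D_{n+1})$ is uniform on the probability simplex, and we take $U_j=D_1+\dots+D_j$.

**Theorem A (Vlassis–Thomas [15, Theorem 1]).** *Put $K(y)=P(\sum_{i=1}^n y_iD_{i+1}\le1)$. If $Y_1,\dots,Y_n$ are independent and nonnegative with means at most $1$, then $P(K(Y)\le\alpha)\le\alpha$.*

We also use a classical inequality.

**Theorem B (Hoeffding [6, Theorem 4]).** *Let $N$ be a sum of $m$ independent Bernoulli variables, with $\mathbb EN=\lambda$. For integers $0\le k\le\lambda-1$, $P(N\le k)\le P(\mathrm{Bin}(m,\lambda/m)\le k)$.*

### New results

Let $L=1.25643\ldots$ be the positive root of $e^L=1+2L$. Put
$$\alpha_*=e^{-L}=0.28466\ldots,\qquad \bar q_j=j\max_{j\le k\le n}\frac{q_k}{k}\quad(j\le n),\qquad \bar q_{n+1}=1 .$$

**Theorem 1.** *Let $X_1,\dots,X_n$ be independent, with values in $[0,1]$ and common mean $\mu$.*

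*(a) If $\alpha\le\alpha_*$, then $P(S\ge\mu)\ge1-\alpha$. For each $n$, the constant $1-\alpha$ is best possible.*

*(b) If $\alpha\le\alpha_*$, the same guarantee holds for the Poisson version used in audit tables. There $q_j$ is replaced by $\lambda_j/n$, where $P(\mathrm{Poisson}(\lambda_j)\le j-1)=\alpha$.*

*(c) For every $\alpha\in(0,1)$, the same guarantee holds if $q_j$ is replaced by $\bar q_j$.*

Theorem 1 rests on the next two results.

**Theorem 2.** *For every $n$, every $\alpha\in(0,1)$ and all $v_1,\dots,v_n\ge0$,*
$$P\Big(\sum_j v_jU_j>\sum_j v_j\bar q_j\Big)\le\alpha .$$
*The inequality with $q_j$ in place of $\bar q_j$ holds for all $v\ge0$ if and only if*
$$q_1\ge q_2/2\ge\dots\ge q_n/n.\tag{M}$$

**Theorem 3.** *Condition (M) holds for every $n$ if and only if $\alpha\le\alpha_*$.*

I do not settle the coverage of the unmodified bound for i.i.d. data when $\alpha_*<\alpha\le1/2$. Section 7 shows that Theorem 1(a), which allows unequal laws, is false at $\alpha=1/2$.

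### Method and credit

A combination $\sum v_jU_j$ is a ratio of quadratic forms in $2n+2$ Gaussian variables. We follow the treatment of such ratios by Butler and Paolella [3]. They replace the ratio by one indefinite form evaluated at zero, and tilt it exponentially. They then express the quantities of interest through densities at zero of forms with extra $\chi^2_2$ terms [3, Theorem 14].

Here such densities give the exact gradient of a quantile, and a tilt towards the edge of the convergence strip fixes the sign of a second variation. This reduces the problem to forms with three distinct eigenvalues, which we analyse directly.

Reduction to few distinct coefficients is in the tradition of Hoeffding [6] and Székely–Bakirov [14]. The zero counting is the variation-diminishing method [7]. I recall unrefereed computer-assisted comparisons of the Stringer and Gaffke bounds for a few small $n$, for which I have no reference. I therefore claim no priority for the idea of comparing the two bounds.

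## 2. The gradient of the quantile

Let $E,E',E_1,E_2,\dots$ be independent unit exponentials, so each is distributed as $\chi^2_2/2$. Let $\Gamma_a$ be an independent gamma variable of shape $a$, with density $\gamma_a$.

For $c\in\mathbb R^{n+1}$, let $Q(c)$ be the $(1-\alpha)$-quantile of $c\cdot D$. The function $Q$ is symmetric and is Lipschitz in the maximum norm. It satisfies $Q(\lambda c+\beta\mathbf 1)=\lambda Q(c)+\beta$ for $\lambda>0$. If $c$ is nonconstant, then $\min c<Q(c)<\max c$.

We may write $D_i=E_i/G$, where $G=E_1+\dots+E_{n+1}$ is independent of $D$. Hence
$$P(c\cdot D>0)=P(W>0),\qquad W=\sum_i c_iE_i .$$
We write $f_W$ for the density of $W$.

**Lemma 4.** *$Q$ is $C^1$ on the set of nonconstant vectors. Its gradient is the centroid of the section $\{d: c\cdot d=Q(c)\}$ of the simplex. If $Q(c)=0$, then*
$$\partial_iQ(c)=\frac{f_{W+c_iE}(0)}{n\,f_W(0)}.\tag{2}$$

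*Proof.* The first two claims are Dupin's classical observation. If $c$ has entries of both signs, the section $c\cdot d=0$ meets the interior of the simplex and varies continuously with $c$. Differentiating the volume on one side gives
$$\partial_iP(c\cdot D>0)=\rho\,\bar d_i>0,\tag{3}$$
where $\rho$ is the density of $c\cdot D$ at $0$ and $\bar d$ is the centroid of the section. Now apply the implicit function theorem to $P((c-Q\mathbf 1)\cdot D>0)=\alpha$, using $\sum\bar d_i=1$.

Since $W=G\,(c\cdot D)$, we have $f_W(0)=\rho\,\mathbb E[1/G]=\rho/n$. Weighting by $E_i$ turns the law of $E_i$ into that of $E_i+E$. So the law of $W+c_iE$ is $\mathbb E[GD_i;\,W\in\cdot\,]$, whose density at $0$ is $\rho\,\bar d_i$. ∎

Write $1^k$ or $0^k$ for $k$ repeated entries. Since $Q(1^k,0^{n+1-k})=q_k$, Euler's identity and symmetry give
$$\partial_1Q(1^k,0^{n+1-k})=q_k/k\qquad(1\le k\le n).\tag{4}$$

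Sections 3 and 4 prove the following bound.

**Proposition 5.** *If $c$ is nonconstant and $c_1=\dots=c_a=\max c$, then $\partial_1Q(c)\le\max_{a\le k\le n}q_k/k$.*

## 3. Reduction to three values

Let $Z$ be an independent standard normal variable.

**Lemma 6.** *Let $a\ge1$ be an integer and let $\varepsilon>0$. Let $Y=\sum y_iE_i$ be a finite sum with all $y_i\le1$. Let $f$ and $f_+$ be the densities of $\Gamma_a+Y+\varepsilon Z$ and $\Gamma_{a+1}+Y+\varepsilon Z$. For $(\kappa_0,\kappa_1,\kappa_2)\ne0$, put*
$$\varphi=\kappa_2f_++\kappa_1f+\kappa_0f'.$$

*(i) Counting multiplicity, $\varphi$ has at most two real zeros, and at most one if $\kappa_2=0$.*

*(ii) If $\kappa_2=1$ and $\varphi(0)=\varphi'(0)=0$, then $\varphi>0$ away from $0$, and $\varphi''(0)>0$.*

*Proof.* (i) With $\gamma_0=\delta_0$, the function $\varphi$ is the convolution of the law of $Y+\varepsilon Z$ with the nonzero signed measure
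$$\nu=\kappa_2\gamma_{a+1}+(\kappa_1-\kappa_0)\gamma_a+\kappa_0\gamma_{a-1}.$$
For $a\ge2$, its density on $s>0$ is $s^{a-2}e^{-s}$ times a polynomial of degree at most two. For $a=1$, it is an atom at $0$ plus $e^{-s}$ times a polynomial of degree at most one. So $\nu$ has at most two sign changes, and at most one if $\kappa_2=0$.

The convolution of $\nu$ with the law of $\varepsilon Z$ is a positive function times
$$\int e^{xs/\varepsilon^2}e^{-s^2/(2\varepsilon^2)}\,\nu(ds).$$
By Laguerre's rule of signs, this has no more zeros than $\nu$ has sign changes. Indeed, if $s_0$ is a sign change, the operator $\varepsilon^2\,d/dx-s_0$ removes it, and by Rolle's theorem removes at most one zero.

For bounded smooth $g$, put $M_zg(x)=\mathbb E\,g(x-zE)$. Then
$$M_zg+z\,(M_zg)'=g.\tag{5}$$
For $z\neq0$, the function $e^{x/z}M_zg$ has derivative $e^{x/z}g/z$ and tends to $0$ at one end of the line. By Rolle's theorem, $M_zg$ has no more zeros than $g$. Applying each $M_{y_i}$ proves (i).

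(ii) By (i), the origin is the only zero and is exactly double. So $\varphi$ has constant sign. To find the sign, tilt by $e^{sx}$ with $0<s<1$:
$$\int e^{sx}\varphi(x)\,dx=\mathbb E\,e^{s(\Gamma_a+Y+\varepsilon Z)}\Big(\frac1{1-s}+\kappa_1-\kappa_0s\Big).$$
The expectation is finite because all $y_i\le1$. The right side is positive for $s$ near $1$. ∎

**Lemma 7.** *Let $c=(1^a,y^0)$, with all $y^0_i\le1$ and $Q(c)=0$. There is $c^*=(1^a,y^*)$, with all $y_i^*\le1$, such that*

* *$Q(c^*)=0$ and $\partial_1Q(c^*)\ge\partial_1Q(c)$;*
* *no three entries of $y^*$ satisfy $u<v\le w<1$.*

*Proof.* For $y\in\mathbb R^{n+1-a}$, put $Y=\sum y_iE_i$. In the notation of Lemma 6, define
$$F_0(y)=P(\Gamma_a+Y+\varepsilon Z>0),\qquad F_1(y)=f(0),\qquad F_2(y)=f_+(0).$$
For $\varepsilon>0$ these functions are smooth. Maximize $F_2$ subject to
$$F_0(y)=F_0(y^0),\qquad F_1(y)=F_1(y^0),\qquad y_i\le1\ \text{ for all } i.$$
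As $\varepsilon\to0$, $F_0(y^0)\to\alpha$. If some $y_i\le-M$ and $\varepsilon\le1$, then $F_0(y)\le P(\Gamma_n+|Z|>ME)$, which tends to $0$ as $M\to\infty$. So for small $\varepsilon$ the feasible sets are compact and uniformly bounded. Let $y$ be a maximizer, and suppose that three of its entries satisfy $u<v\le w<1$. We vary only these three.

*First variation.* For smooth $H$ with bounded derivatives, weighting by $E_i$ gives
$$\partial_i\,\mathbb EH(Y)=\mathbb EH'(Y+y_iE).\tag{6}$$
Since $f_+'=f-f_+$, we obtain
$$\partial_iF_0=M_{y_i}f(0),\qquad \partial_iF_1=-M_{y_i}f'(0),\qquad \partial_iF_2=M_{y_i}(f_+-f)(0).$$
For $\varphi$ as in Lemma 6, put $h(z)=M_z\varphi(0)$ and $\chi=M_uM_v\varphi$. By (5),
$$h(u)=\chi(0)+v\chi'(0),\qquad h(v)=\chi(0)+u\chi'(0).$$
Thus $h(u)=h(v)=0$ forces a double zero of $\chi$ at $0$. Lemma 6 applies to $\chi$, with $u$ and $v$ appended to $y$.

By Lemma 6(i), a double zero is impossible when $\kappa_2=0$. Hence the gradients of $F_0$ and $F_1$ in our three variables are linearly independent. The first- and second-order Lagrange conditions therefore hold for some $\Lambda=F_2-\ell_1F_1-\ell_0F_0$.

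We have $\partial_i\Lambda=h(y_i)$, where now $\varphi=f_+-(1+\ell_0)f+\ell_1f'$. So $h(u)=h(v)=h(w)=0$. By Lemma 6(ii), $\chi>0$ away from $0$ and $\chi''(0)>0$.

Let $g=M_z\chi$. Equation (5) and its derivative give $g'(0)=-zg''(0)$ and $g(0)=z^2g''(0)$. Hence
$$h(z)=g(0)+(u+v)g'(0)+uv\,g''(0)=(z-u)(z-v)\,g''(0).$$
The factor $g''(0)$ is continuous in $z$. It is positive, since it equals $M_z\chi(0)/z^2$ for $z\ne0$ and $\chi''(0)$ for $z=0$. Therefore $w=v$ and $h'(v)>0$.

*Second variation.* Let $y_i=y_j=v$ be the two equal entries, and write $\Lambda=\mathbb EH(Y)$. Then $h(z)=\mathbb EH'(Y+zE)$, so $h'(v)=\mathbb EH''(Y+vE+vE')$. Applying (6) twice gives
$$\partial_i^2\Lambda=\partial_j^2\Lambda=2h'(v),\qquad \partial_i\partial_j\Lambda=h'(v).$$
By symmetry, the direction $e_i-e_j$ is tangent to both constraints. The second derivative of $\Lambda$ in that direction is $2h'(v)>0$. This contradicts maximality, so a maximizer has no such triple.

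*Removing the smoothing.* Along a sequence $\varepsilon\to0$, maximizers converge to some $y^*$. The absence of a triple passes to the limit. By bounded convergence, $F_0(y^*)=\alpha$ at $\varepsilon=0$. So $Q(c^*)=0$ and $y^*$ has a negative entry. In particular, $\sum y_i^*E_i$ has no atom, and the same is true for $y^0$.

Now $F_1=\mathbb E\gamma_a(-Y-\varepsilon Z)$ and $F_2=\mathbb E\gamma_{a+1}(-Y-\varepsilon Z)$, and these gamma densities are bounded and continuous away from $0$. Bounded convergence gives $F_1(y^*)=F_1(y^0)$ and $F_2(y^*)\ge F_2(y^0)$ at $\varepsilon=0$. By (2), $\partial_1Q=F_2/(nF_1)$ at both $c$ and $c^*$, which finishes the proof. ∎

## 4. The case of three values

**Lemma 8.** *Let $a,b\ge1$ be integers with $a+b=n$. For $0\le t\le1$,*
$$\partial_1Q(1^a,t,0^b)\le\max\Big\{\frac{q_a}{a},\frac{q_{a+1}}{a+1}\Big\}.$$

This implies Proposition 5. The gradient of $Q$ is unchanged by increasing affine maps of $c$, so we may assume $\max c=1$ and $Q(c)=0$. Take $c^*$ from Lemma 7. Its entries below $1$ are all equal, except for at most one larger entry. After an affine map and a permutation, $c^*$ is therefore $(1^k,0^{n+1-k})$ with $a\le k\le n$, or $(1^k,t,0^{n-k})$ with $a\le k\le n-1$. Now apply (4) or Lemma 8.

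To prove Lemma 8, we show that $m_1=a\,\partial_1Q$ satisfies an equation $m_1'=k\,(m_1-\psi)$ in a suitable parameter, with $k>0$ and $\psi$ nonincreasing.

### 4.1. A covariance inequality

**Lemma 9.** *Let the law of $u\in(0,1)$ be a finite mixture of the densities $ju^{j-1}$, with integers $j\ge a\ge1$. Put $\zeta=1-u$, $A=\operatorname{Cov}(\zeta,\zeta u)$ and $B=\operatorname{Var}\zeta$. Then $A\ge0$. If $a\ge2$, then $C=\operatorname{Cov}(\zeta,\zeta/u)$ is positive and $AC\ge B^2$.*

*Proof.* In component $j$,
$$\mathbb E\zeta=\frac1{j+1},\qquad \mathbb E[\zeta u]=\frac{j}{(j+1)(j+2)},\qquad \mathbb E[\zeta/u]=\frac1{j-1}\quad(j\ge2).$$
With mixture weights $\pi_j$, the law of total covariance reads
$$\operatorname{Cov}(\zeta,g)=\sum_j\pi_j\operatorname{Cov}_j(\zeta,g)+\sum_{j<k}\pi_j\pi_k(\mathbb E_j\zeta-\mathbb E_k\zeta)(\mathbb E_jg-\mathbb E_kg).$$
It writes $(A,B,C)$ as a positive combination of triples $(\sigma,1,\tau)$. When $a=1$ we omit the last entry. Component $j$ contributes
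$$\sigma=\frac{j-1}{j+3},\qquad \tau=\frac{(j+1)(j+2)}{j(j-1)},$$
and a pair $j<k$ contributes
$$\sigma=\frac{jk-2}{(j+2)(k+2)},\qquad \tau=\frac{(j+1)(k+1)}{(j-1)(k-1)}.$$
Always $\sigma\ge0$, so $A\ge0$.

If $a\ge2$, then $\tau>0$ and $\sigma\tau\ge1$. For a component, this is $(j+1)(j+2)\ge j(j+3)$. For a pair, it follows from
$$(jk-2)(j+1)(k+1)-(j-1)(j+2)(k-1)(k+2)=2(j^2-jk+k^2-3)\ge0 .$$
The Cauchy–Schwarz inequality now gives $AC\ge B^2$. ∎

### 4.2. The function $\psi$

For $\theta>0$, let $\zeta$ have density proportional to
$$(1-\zeta)^{a-1}(1-\theta\zeta)^{b-1},\qquad 0<\zeta<\min(1,1/\theta).\tag{7}$$
Put $p(\theta)=\mathbb E\zeta$ and $r(\theta)=\theta p(\theta)$. Both lie in $(0,1)$, are continuous, and are smooth for $\theta\ne1$.

For independent variables $p,r>0$, put $w(z)=(1-pz)^{a-1}(1-rz)^{b-1}$ and
$$\langle g\rangle=\int_0^{1/\max(p,r)}g\,w\,dz,\qquad I=\langle1\rangle,\quad T=\langle z-1\rangle,\quad R=\langle(z-1)^2\rangle .$$
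The substitution $\zeta=pz$ shows that the set $T=0$ is exactly the curve $(p(\theta),r(\theta))$. For $p\ne r$, write $T_1=-\partial_pT$ and $T_2=-\partial_rT$, and define $R_1,R_2$ likewise.

Direct differentiation gives
$$\begin{aligned}(p\partial_p+r\partial_r)w&=z\,w_z,\\ (\partial_p+\partial_r)w&=z^2w_z-(n-2)zw,\\ (p^2\partial_p+r^2\partial_r)w&=w_z+\big((a-1)p+(b-1)r\big)w.\end{aligned}$$
Multiply each identity by $z-1$ and integrate by parts. In each case the upper boundary term cancels the term from differentiating the upper limit. On the curve $T=0$ we get
$$pT_1+rT_2=I,\qquad T_1+T_2=I+(n+1)R,\qquad p^2T_1+r^2T_2=I-1.\tag{8}$$

In the rest of this section, primes denote derivatives in $\theta\ne1$ along the curve. From $T_1p'+T_2r'=0$ and $r'-\theta p'=p$,
$$p'=-\omega T_2,\qquad r'=\omega T_1,\qquad \omega=p^2/I>0.\tag{9}$$

**Lemma 10.** *$R'\ge0$ for $\theta<1$, and $R'\le0$ for $\theta>1$.*

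*Proof.* Exchanging $(a,p)$ with $(b,r)$ replaces $\theta$ by $1/\theta$. So we may assume $\theta<1$. By (9), $R'=\omega(R_1T_2-R_2T_1)$. Put
$$y=\zeta-p,\qquad u=1-\zeta=1-p-y,\qquad \Delta(u)=1-\theta+\theta u .$$
The density of $u$ is proportional to $u^{a-1}\Delta(u)^{b-1}$ on $(0,1)$. By the binomial theorem, Lemma 9 applies. In its notation, $A=\mathbb E[y\zeta u]$, $B=\mathbb E[y\zeta]$ and $C=\mathbb E[y\zeta/u]$.

Differentiating in $r$ gives
$$(T_2,\,pR_2)=\frac{(b-1)I}{p^2}\Big(\mathbb E\frac{y\zeta}{\Delta(u)},\ \mathbb E\frac{y^2\zeta}{\Delta(u)}\Big).$$
If $a\ge2$, differentiating in $p$ gives
$$(T_1,\,pR_1)=\frac{(a-1)I}{p^2}\big(C,\ (1-p)C-B\big).$$
If $a=1$, only the endpoint $1/p$ depends on $p$, and $(T_1,pR_1)$ is a positive multiple of $(1,1-p)$.

In both cases $T_1>0$ and $pR_1/T_1=1-p-\kappa$, where $\kappa=B/C$ for $a\ge2$ and $\kappa=0$ for $a=1$. Thus $R'$ is a nonnegative multiple of
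$$\Xi=\mathbb E\,\frac{y\zeta(u-\kappa)}{\Delta(u)} .$$
Since $\Delta(u)=1-r-\theta y>0$, we have the pointwise inequality
$$y/\Delta(u)\ge y/(1-r).\tag{10}$$
For $a=1$, this gives $\Xi\ge A/(1-r)\ge0$.

For $a\ge2$, use the identity
$$\frac{u-\kappa}{\Delta(u)}=\frac{\kappa}{\Delta(\kappa)}\,\frac{u-\kappa}{u}+\frac{1-\theta}{\Delta(\kappa)}\,\frac{(u-\kappa)^2}{u\,\Delta(u)} .$$
The first term contributes a multiple of $B-\kappa C=0$ to $\Xi$. Applying (10) to the second term gives
$$\Xi\ge\frac{(1-\theta)(A-2\kappa B+\kappa^2C)}{\Delta(\kappa)(1-r)}=\frac{(1-\theta)(A-B^2/C)}{\Delta(\kappa)(1-r)}\ge0 .\qquad∎$$

By (8), $N:=(1-p)T_1+(1-r)T_2=(n+1)R>0$. Define
$$\psi=\frac{(1-p)^2T_1}{N},\qquad \tilde\psi=\frac{(1-r)^2T_2}{N}.$$

**Lemma 11.** *$\psi$ is nonincreasing on $(0,\infty)\setminus\{1\}$.*

*Proof.* By the definition of $N$ and by (8),
$$\frac{\psi}{1-p}+\frac{\tilde\psi}{1-r}=1,\qquad \psi+\tilde\psi=1-\frac1N .$$
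Differentiating the first equation and using $T_1p'+T_2r'=0$ gives $\psi'/(1-p)+\tilde\psi'/(1-r)=0$. The second equation then gives
$$\psi'=\frac{(1-p)\,N'}{(r-p)\,N^2}.$$
Since $r-p$ has the sign of $\theta-1$, Lemma 10 shows that $\psi'\le0$ on both sides of $1$.

If $n\ge3$, then $w$ vanishes at the upper endpoint when $p=r$. So $T_1$, and hence $\psi$, extends continuously across $\theta=1$. If $a=b=1$, then $\psi=1/2$ for $\theta<1$ and $\psi=0$ for $\theta>1$. ∎

### 4.3. Proof of Lemma 8

Let $V_1,V_2,V_3$ be the sums of the $D_i$ over the blocks of sizes $a,1,b$. Their joint density is proportional to $V_1^{a-1}V_3^{b-1}$. For $0<t<1$, put
$$x=Q(1^a,t,0^b),\qquad \eta=\frac{x}{1-x},\qquad \theta=\frac{\eta\,(1-t)}{t}.$$

We first check that $\theta$ can serve as the parameter. We have $t=\eta/(\eta+\theta)$, and the event $V_1+tV_2>x$ is
$$(1+\theta/\eta)V_1+(1-\theta)V_2-(\eta+\theta)V_3>0 .$$
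For fixed $\theta$, its probability falls from $1$ to $0$ as $\eta$ runs over $(0,\infty)$, with negative derivative by (3). So it equals $\alpha$ at a unique $\eta$, which is a $C^1$ function of $\theta$. Hence $t\mapsto\theta$ is a bijection from $(0,1)$ to $(0,\infty)$ with a $C^1$ inverse. The limits $t\to0$ and $t\to1$ correspond to $\theta\to\infty$ and $\theta\to0$.

Parametrize the section $V_1+tV_2=x$ by
$$V_1=x(1-\zeta),\qquad V_2=x\zeta/t,\qquad V_3=(1-x)(1-\theta\zeta).$$
The conditional law of $\zeta$ is (7). So the conditional means $m_i$ of the $V_i$ satisfy
$$m_1=x(1-p),\qquad m_3=(1-x)(1-r),\qquad \frac{m_1}{1-p}+\frac{m_3}{1-r}=1.\tag{11}$$

By Lemma 4, $m_1=a\,\partial_1Q$ and $x'=m_2t'$. Differentiating $x=m_1+tm_2$ therefore gives $m_1'+tm_2'=0$. As $m_1+m_2+m_3=1$, it follows that $m_3'=(1-t)m_1'/t$. Now differentiate the last equation in (11) and use (9):
$$\Big(\frac1{1-p}+\frac{1-t}{t(1-r)}\Big)m_1'=\omega\Big(\frac{m_1T_2}{(1-p)^2}-\frac{m_3T_1}{(1-r)^2}\Big)=\frac{\omega N\,(m_1-\psi)}{(1-p)^2(1-r)} .$$
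The second equality eliminates $m_3$ by (11). Thus
$$m_1'=k\,(m_1-\psi)\qquad(\theta\ne1),$$
where $k$ is positive and continuous on $(0,\infty)$.

Fix $\theta_0\ne1$. The continuous function
$$\big(m_1(\theta)-m_1(\theta_0)\big)\exp\Big(-\int_{\theta_0}^\theta k\Big)$$
vanishes at $\theta_0$. For $\theta\ne1$, its derivative has the sign of $m_1(\theta_0)-\psi(\theta)$. If $m_1(\theta_0)\ge\psi(\theta_0)$, Lemma 11 shows that the function is nonnegative for all $\theta>\theta_0$. Otherwise it is nonnegative for all $\theta<\theta_0$.

So $m_1(\theta_0)$ is at most the larger of the limits of $m_1$ at $\infty$ and at $0$. By (4) and the continuity of $\nabla Q$, these limits are $q_a$ and $aq_{a+1}/(a+1)$. The remaining values of $t$ follow by continuity. This proves Lemma 8, and with it Proposition 5. ∎

## 5. Proof of Theorem 2

Let $c_1\ge\dots\ge c_{n+1}$, and put $c(s)=(\min(c_i,s))_i$. For $c_{a+1}<s<c_a$, Proposition 5 gives
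$$\frac{d}{ds}Q(c(s))=a\,\partial_1Q(c(s))\le\bar q_a .$$
Integrating from $c_{n+1}$ to $c_1$ yields
$$Q(c)\le c_{n+1}+\sum_{j=1}^n(c_j-c_{j+1})\,\bar q_j .\tag{12}$$
Take $c_{n+1}=0$ and $c_j-c_{j+1}=v_j$. Then $c\cdot D=\sum v_jU_j$, which proves the first claim. Under (M) we have $\bar q_j=q_j$ for all $j$.

Conversely, suppose that the inequality holds with the $q_j$. By (4), the quantile of $U_{j+1}+\varepsilon U_j$ is
$$q_{j+1}+\varepsilon\,\frac{j\,q_{j+1}}{j+1}+o(\varepsilon).$$
By assumption it is at most $q_{j+1}+\varepsilon q_j$. Letting $\varepsilon\downarrow0$ gives (M). ∎

## 6. Proof of Theorem 3

Assume $n\ge2$, and put $s_a=q_a/a$. Note that $L>5/4$, so $\alpha_*=1/(1+2L)<2/7$. Let $\mathcal C_a(s)$ be the statement
$$P\big(U_{a+1}>(a+1)s\big)\le P(U_a>as).$$
Then $s_{a+1}\le s_a$ is equivalent to $\mathcal C_a(s_a)$.

**Step 1: the first inequality in (M).** Put $\tau=s_1/(1-s_1)=\alpha^{-1/n}-1$. If $\tau\ge1$, then $2s_1\ge1$ and $\mathcal C_1(s_1)$ is trivial. Otherwise $\mathcal C_1(s_1)$ reads
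$$(1-\tau)^{n-1}\big(1+(2n-1)\tau\big)\le1.\tag{13}$$
As $n\to\infty$, the left side tends to $e^{-\ell}(1+2\ell)$, where $\ell=-\log\alpha$. This exceeds $1$ when $\alpha>\alpha_*$, so (M) then fails for large $n$.

From now on, let $\alpha\le\alpha_*$. Put $\xi=(n-\frac12)\tau$. We have $e^h-1\ge he^{h/2}$ for $h\ge0$, and $-\log(1-h)\le 7h/6$ for $0\le h\le1/4$. Hence
$$\xi\ge L\Big(1-\frac1{2n}\Big)e^{L/(2n)}\ge L,$$
and so $\log(1+2\xi)\le\xi$. Also, for $\tau<1$,
$$(n-1)\tau\Big(1+\frac{2\tau}3\Big)\ge\Big(\frac54-\frac\tau2\Big)\Big(1+\frac{2\tau}3\Big)\ge1 .$$
Therefore
$$-(n-1)\log(1-\tau)\ge(n-1)\Big(\tau+\frac{\tau^2}2+\frac{\tau^3}3\Big)\ge(n-1)\tau+\frac\tau2=\xi\ge\log(1+2\xi).$$
This proves (13).

**Step 2: $s_a\ge1/(n+\frac12)$ for $a\le n-1$.** It suffices to show that $P(U_a>a/(n+\frac12))>2/7$. Put $b=n-a$.

Apply Theorem B to $a-1$ certain successes and $b+1$ trials with success probability $1/(b+1)$. This gives
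$$P(U_a>a/n)=P\big(\mathrm{Bin}(n,a/n)\le a-1\big)\ge\Big(\frac b{b+1}\Big)^{b+1}.\tag{14}$$
For $b\ge2$, the right side is at least $8/27>2/7$.

For $b=1$, the first three terms of the binomial expansion give $(1+\frac3{2a})^a\ge\frac{29a-9}{8a}$. Hence
$$P\Big(U_a\le\frac{a}{n+1/2}\Big)=\Big(1+\frac3{2a}\Big)^{-a}\,\frac{5a+3}{2a+3}\le\frac{40a^2+24a}{58a^2+69a-27}\le\frac7{10},$$
which again suffices.

**Step 3: if $2\le a\le n-1$ and $s\ge1/(n+\frac12)$, then $\mathcal C_{a-1}(s)$ implies $\mathcal C_a(s)$.** The conclusion is trivial if $(a+1)s\ge1$. Otherwise put $b=n-a$ and $\delta=1/s-n$, so that $\delta\le\frac12$ and $b+\delta>1$. Then
$$\begin{aligned}P(U_a>as)-P(U_{a+1}>(a+1)s)&=P(as<U_{a+1}\le(a+1)s)-P(U_a\le as<U_{a+1})\\&=\binom na(as)^a(1-as)^b\,\big(J(a,b)-1\big),\end{aligned}$$
where
$$J(a,b)=\int_0^1g_a(u)\,\frac{b\,(b+\delta-u)^{b-1}}{(b+\delta)^b}\,du,\qquad g_a(u)=\Big(1+\frac ua\Big)^a .$$
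The hypothesis says that $J(a-1,b+1)\ge1$. Since $g_a\ge g_{a-1}$, we get $J(a,b+1)\ge1$.

For real $\beta\ge b$, integration by parts shows that $J(a,\beta)\ge1$ if and only if
$$\int_0^1g_a'(u)\Big(1+\frac{1-u}{\beta+\delta-1}\Big)^{\beta}du\ge g_a(1).\tag{15}$$
Put $v=1-u$ and $y=\beta+\delta-1>0$, so that $\beta\ge y+\frac12$. The trapezoid bound $\log(1+v/y)\le\frac v2\big(\frac1y+\frac1{y+v}\big)$ gives
$$\frac{d}{d\beta}\Big[\beta\log\Big(1+\frac vy\Big)\Big]=\log\Big(1+\frac vy\Big)-\frac{\beta v}{y(y+v)}\le\frac{v\,(y+v/2-\beta)}{y(y+v)}\le0 .$$
So (15) at $\beta=b+1$ implies (15) at $\beta=b$. Thus $J(a,b)\ge1$, which is $\mathcal C_a(s)$.

**Step 4: induction.** Step 1 gives $s_2\le s_1$. Suppose that $s_a\le s_{a-1}$, with $2\le a\le n-1$. Then
$$P(U_{a-1}>(a-1)s_a)\ge\alpha=P(U_a>as_a),$$
which is $\mathcal C_{a-1}(s_a)$. Steps 2 and 3 give $\mathcal C_a(s_a)$, that is, $s_{a+1}\le s_a$. ∎

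## 7. Proof of Theorem 1

**(c)** Let $\bar S$ be (1) with $\bar q_j$ in place of $q_j$. If $\mu=1$, then $\bar S=1$ almost surely, so assume $\mu<1$.

Put $c=(1,X_{(1)},\dots,X_{(n)})$. Then $Q(c)$ is Gaffke's upper bound, and (12) says that $Q(c)\le\bar S$. The variables $Y_i=(1-X_i)/(1-\mu)$ are independent and nonnegative, with mean $1$. By the exchangeability of $D$,
$$K(Y)=P_D(c\cdot D\ge\mu),$$
where $P_D$ is probability over $D$ with the sample held fixed. If $\bar S<\mu$, then $Q(c)<\mu$, and so $K(Y)\le\alpha$. Theorem A gives $P(\bar S<\mu)\le\alpha$.

**(a)** For $\alpha\le\alpha_*$, Theorem 3 gives $\bar S=S$. For sharpness, take i.i.d. Bernoulli observations with $\mu>q_1$. The all-zero sample has $S=q_1<\mu$. Its probability $(1-\mu)^n$ tends to $\alpha$ as $\mu\downarrow q_1$.

**(b)** By the second form of (1), it suffices to show that $q_j\le\lambda_j/n$ for $1\le j\le n+1$. This comparison goes back to Anderson and Samuels [1]; here is a short proof.

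Letting the number of trials tend to infinity in (14) gives $P(\mathrm{Poisson}(j)\le j-1)\ge1/e>\alpha$. So $\lambda_j\ge j$. If $\lambda_j\ge n$, there is nothing to prove. Otherwise, append $m-n$ trials with success probability $0$ and apply Theorem B:
$$P(U_j>\lambda_j/n)=P\big(\mathrm{Bin}(n,\lambda_j/n)\le j-1\big)\le P\big(\mathrm{Bin}(m,\lambda_j/m)\le j-1\big).$$
The right side tends to $\alpha$ as $m\to\infty$. Hence $q_j\le\lambda_j/n$. ∎

**Theorem 1(a) fails at $\alpha=1/2$.** Take $n=3$ and $\mu=0.2925$. Let $X_1,X_2$ be independent Bernoulli variables with mean $\mu$, and let $X_3=\mu$. Here $q_1=1-2^{-1/3}<0.2063$ and $q_2=1/2$. With probability $0.7075^2>1/2$, both Bernoulli variables vanish. On that event,
$$S=q_1(1-\mu)+\mu/2<0.2923<\mu .$$
So any proof covering the whole range $\alpha\le1/2$ must use the assumption that the observations are identically distributed.
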